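\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sw}{\mathsf{w}}
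\newcommand{\tx}{\widetilde{\xi}}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\hK}{\widehat K}
\newcommand{\id}{\mathbf{1}}

\begin{document}
\title{The Maxwell--Schr\"odinger Limit of Non-Relativistic QED\\ without Semiclassical Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $N$ fermions described by the spinless Pauli--Fierz Hamiltonian with $\hbar=N^{-1/3}$ and charge $N^{-1/2}$. Leopold derived the fermionic Maxwell--Schr\"odinger equations from this model, with error $N^{-1/6}$ in a Sobolev trace norm, for Slater determinants that obey semiclassical commutator bounds. We show that for product initial states these bounds are not needed. The same conclusion holds under a condition on the high momenta alone, which is strictly weaker than Leopold's hypotheses. If the momenta of the orbitals are bounded, the error is $N^{-1/3}$, and we prove that this rate is sharp. If the commutator bounds do hold, the number of excited electrons is $O(\log N)$ instead of $O(N^{2/3})$, and it is $O(1)$ for bounded momenta.
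\end{abstract}

\section{Introduction}

In quantum electrodynamics light consists of photons, and these become entangled with the charges that emit them. A description by Maxwell's equations can only be accurate while this entanglement is weak. Leopold \cite{L} proved that it stays weak for many fermions in the semiclassical mean-field regime, provided that the initial Slater determinant almost commutes with position and momentum. Bounds of this kind are called semiclassical structure. Since \cite{BPS} they have been the basis of trace norm derivations in this regime. Our purpose is to remove them and to find the rate of convergence that holds without them.

The expected rate comes from a simple count. Charge and current densities should fluctuate by $N^{-1/2}$ in any Slater determinant. In a time of order one, this shifts the phase of an orbital by $N^{-1/2}/\hbar=N^{-1/6}$. The shift has mean zero, so it changes the reduced density matrix by its square, $N^{-1/3}$.

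The rest of this section describes the two models and the notation. Section~\ref{sec:results} contains the results and their relation to earlier work. In Section~\ref{sec:proof} the main theorem is reduced to five lemmas, which are proved in Sections~\ref{sec:MS} and~\ref{sec:many}. Section~\ref{sec:sharp} contains the lower bounds.

\subsection{The Pauli--Fierz Hamiltonian and its scaling}

We use the model and the units of \cite{L}. Let $\mathfrak h=L^2(\R^3)\otimes\mathbb C^2$, let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$ with vacuum $\Omega$, and let $\mathcal H=L^2_{\rm as}(\R^{3N})\otimes\mathcal F$. We write $\bk=(k,\lambda)$, and $\int d\bk$ includes the sum over the helicity $\lambda$. The photon number and the field energy are $\cN=\int a_\bk^*a_\bk\,d\bk$ and $H_f=\int|k|a_\bk^*a_\bk\,d\bk$.

\begin{assumption}\label{ass}
The charge distribution $\kappa\in L^1(\R^3)$ is real and even, and $(-\Delta)^{1/4}\kappa\in L^2(\R^3)$.
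\end{assumption}

Let $\hat\kappa$ be the unitary Fourier transform of $\kappa$, and let $\epsilon_1(k),\epsilon_2(k)$ be real orthonormal vectors orthogonal to $k$. Put
\[
g(k)=\frac{\hat\kappa(k)}{\sqrt{2|k|}},\quad G_x(\bk)=g(k)\epsilon_\lambda(k)e^{-ikx},\quad \hK(k)=\frac{\hat\kappa(k)^2}{|k|^2},\quad K(x)=\int\hK(k)e^{ikx}dk .
\]
With $\jp k=(1+|k|^2)^{1/2}$, Assumption~\ref{ass} gives
\begin{equation}\label{eq:kappa}
\int\jp k^2\big(g(k)^2+\hK(k)\big)\,dk<\infty .
\end{equation}
Set $\eps=N^{-1/3}$, $P=-i\eps\nabla$ and $\cA(x)=\eps^2\big(a(G_x)+a^*(G_x)\big)$. The Hamiltonian
\begin{equation}
H=\sum_{j=1}^N\big(P_j-\cA(x_j)\big)^2+\frac1N\sum_{i<j}K(x_i-x_j)+\eps H_f
\end{equation}
is self-adjoint on the domain of $\sum_jP_j^2+H_f$ \cite{Hi,Ma}. States evolve by $\Psi_t=e^{-itH/\eps}\Psi$.

\subsection{The Maxwell--Schr\"odinger equations}

For a trace class operator $p$ and $\alpha\in\mathfrak h$, let $\rho_p(x)=N^{-1}p(x;x)$, $X_p(x;y)=N^{-1}K(x-y)p(x;y)$ and $A_\alpha(x)=2\operatorname{Re}\jp{G_x,\alpha}$. The effective equations are
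\begin{equation}\label{eq:MS}
i\eps\partial_tp_t=[h_t-X_{p_t},p_t],\qquad
i\partial_t\alpha_t(\bk)=|k|\alpha_t(\bk)-\frac2N\tr\big(G_x(\bk)\cdot v_t\,p_t\big),
\end{equation}
where $A_t=A_{\alpha_t}$, $v_t=P-A_t$ and $h_t=v_t^2+K*\rho_{p_t}$. This is the system of \cite{L} with the current written as a trace. Its energy is
\[
\mathcal E[p,\alpha]=\tr\big((P-A_\alpha)^2p\big)+\tfrac12\tr\big((K*\rho_p-X_p)p\big)+N\norm{|k|^{1/2}\alpha}^2 .
\]

\subsection{Notation}

We write $\norm\cdot_1$, $\norm\cdot_2$ and $\norm\cdot=\norm\cdot_\infty$ for the trace, Hilbert--Schmidt and operator norms. An operator $O$ on $L^2(\R^3)$ acting on electron $j$ is denoted by $O_j$, and $\dG(O)=\sum_jO_j$. The one-electron reduced density matrix $\gamma_\Psi$ has trace one, and $\jp B_\psi=\jp{\psi,B\psi}$. The Weyl operator is $W(f)=\exp(a^*(f)-a(f))$. The spaces $\mathfrak h_1$ and $\dot{\mathfrak h}_{-1/2}$ have the norms $\norm{\jp k\alpha}$ and $\norm{|k|^{-1/2}\alpha}$. A projection is called \emph{admissible} if it has rank $N$ and its range lies in $H^2(\R^3)$.

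\section{Main results}\label{sec:results}

We need the following facts from \cite[Proposition II.1]{LS} and \cite[Proposition 2.1, Lemma 4.1]{L}.

\begin{proposition}\label{prop:wp}
Let Assumption~\ref{ass} hold, let $p$ be admissible and let $\alpha\in\mathfrak h_1\cap\dot{\mathfrak h}_{-1/2}$. Then \eqref{eq:MS} has a unique global solution with datum $(p,\alpha)$ such that $(1-\Delta)p_t(1-\Delta)$ is continuous and $p_t$ is $C^1$ in trace norm, and $\alpha_t\in C(\R_+;\mathfrak h_1\cap\dot{\mathfrak h}_{-1/2})\cap C^1(\R_+;\mathfrak h\cap\dot{\mathfrak h}_{-1/2})$. The operator $p_t$ is admissible and $\mathcal E$ is conserved. Moreover, $N^{-1}\tr(P^2p_t)\le C$ and $\norm{\alpha_t}_{\mathfrak h_1}\le C(1+t)$, where $C$ depends only on $\kappa$ and on bounds for $N^{-1}\tr(P^2p)$ and $\norm\alpha_{\mathfrak h_1}$.
\end{proposition}

For $R\ge1$ we attach two numbers to $p$:
\begin{equation}
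\tau=\frac1N\tr\big((|P|-R)_+^2\,p\big),\qquad
\sigma^2=\eps+\frac1N\Big(\sup_{|k|\le1}\norm{[e^{ikx},p]}_2^2+\norm{[P,p]}_2^2\Big).
\end{equation}
The first measures the kinetic energy per particle above the momentum $R$. The second measures the lack of semiclassical structure. We make no assumption on $\sigma$. It is automatically bounded when $\tau$ is bounded.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $T,\widetilde C>0$ and $R\ge1$. There are $C,N_0>0$, depending only on $\kappa,T,\widetilde C,R$, with the following property. Let $N\ge N_0$, let $p=\sum_{j=1}^N|\varphi_j\rangle\langle\varphi_j|$ be admissible, let $\alpha\in\mathfrak h_1\cap\dot{\mathfrak h}_{-1/2}$, and assume
\begin{equation}\label{eq:hyp}
\norm\alpha_{\mathfrak h_1}\le\widetilde C,\qquad \tau\le\widetilde C\eps .
\end{equation}
Let $\Psi=\bigwedge_j\varphi_j\otimes W(\eps^{-2}\alpha)\Omega$, $\gamma_t=\gamma_{\Psi_t}$ and $W_t=W(\eps^{-2}\alpha_t)$. Then for $0\le t\le T$,
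\begin{subequations}
\begin{align}
\big\|\sqrt{1-\eps^2\Delta}\,\big(\gamma_t-N^{-1}p_t\big)\sqrt{1-\eps^2\Delta}\big\|_1&\le C\big(\eps+\sqrt\tau\big),\label{eq:Ma}\\
\eps^4\jp{W_t(\cN+H_f)W_t^*}_{\Psi_t}&\le C(\eps^2+\tau),\label{eq:Mb}\\
\tr\big(\gamma_t(1-p_t)\big)&\le C\eps\sigma^2(\sigma^2+\tau\log N),\label{eq:Mc}\\
\jp{W_t\min(\cN,N)W_t^*}_{\Psi_t}&\le C\eps^{-1}(\sigma^2+\tau\log N).\label{eq:Md}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
Apart from bounds on $\alpha$ and the energy, \cite[Theorem 2.2]{L} assumes, with $q=1-p$,
\begin{equation}\label{eq:S}
\sup_k\frac{\norm{qe^{ikx}p}_1}{1+|k|}+\norm{qPp}_1\le\widetilde CN\eps,\qquad\norm{Pp}\le\widetilde C .
\end{equation}
For product states it gives $C\sqrt\eps$ in \eqref{eq:Ma} and $C\eps$ in \eqref{eq:Mb}. Condition \eqref{eq:S} implies $\sigma^2\le C\eps$, because $\norm B_2^2\le\norm B\norm B_1$. It also implies $\tau\le C\eps$ for $R\ge\sqrt3\,\widetilde C$. To see this, fix a component $P^i$ and choose the $\varphi_j$ as eigenvectors of $pP^ip$, with eigenvalues $|\mu_j|\le\widetilde C$. Then
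\[
\sum_j\norm{(|P^i|-\widetilde C)_+\varphi_j}^2\le\sum_j\norm{(P^i-\mu_j)\varphi_j}^2=\norm{qP^ip}_2^2\le CN\eps,
\]
and $(|u|-\sqrt3\,\widetilde C)_+^2\le\sum_i(|u^i|-\widetilde C)_+^2$ for $u\in\R^3$. So Theorem~\ref{thm:main} covers all product states treated in \cite{L}.
\end{remark}

\begin{remark}
By \cite[Lemma 3.6]{L}, the number $\beta=\tr(\gamma_t(1-p_t))$ satisfies $2\beta\le\norm{\gamma_t-N^{-1}p_t}_1\le\sqrt{8\beta}$. We therefore obtain the following bounds, up to constants.
\begin{center}
\begin{tabular}{l|ccc}
assumption on $p$&norm in \eqref{eq:Ma}&trace norm&$N\beta$\\\hline
\eqref{eq:S}, result of \cite{L}&$N^{-1/6}$&$N^{-1/6}$&$N^{2/3}$\\\hline
only $\tau\le C\eps$&$N^{-1/6}$&$N^{-1/6}$&$N^{2/3}$\\
only $\tau\le C\eps^2$&$N^{-1/3}$&$N^{-1/3}$&$N^{2/3}$\\
\eqref{eq:S}&$N^{-1/6}$&$N^{-1/2}\sqrt{\log N}$&$\log N$\\
\eqref{eq:S} and $\tau\le C\eps^2$&$N^{-1/3}$&$N^{-1/2}$&$1$
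\end{tabular}
\end{center}
Arbitrary orbitals with Fourier support in $\{|k|\le RN^{1/3}\}$ have $\tau=0$. The ground state in a harmonic trap, which is the example given in \cite{L}, falls under the last row because of the Gaussian decay of the Hermite functions.
\end{remark}

The theorem in \cite{L} also allows initial states that are only close to a product, in the sense that
\[
d[\Psi,p,\alpha]=\norm{\gamma_\Psi-N^{-1}p}_1+\jp{W_0(\eps^4\cN+\eps^2\cN^{1/2})W_0^*}_\Psi+N^{-1}\big|\jp H_\Psi-\mathcal E[p,\alpha]\big|
\]
is small. Our second result shows that this extension is false without semiclassical structure. It also shows that the third row of the table is optimal.

\begin{theorem}\label{thm:sharp}
Let $\kappa\ne0$ satisfy Assumption~\ref{ass}. There are constants $c,t_0,\widetilde C,R$ and, for each $N$, admissible projections $p^\delta$, $0\le\delta\le\eps$, with $\tau\le\widetilde C\eps^2$ and $\norm{Pp^\delta}\le\widetilde C$, such that the following holds. Let $\Psi^\delta$, $\gamma_t^\delta$ and $p_t^\delta$ belong to the datum $(p^\delta,0)$. For each $t\in(0,t_0]$ and all sufficiently large $N$:
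\begin{itemize}
\item[(a)] For at least one $\delta\in\{0,N^{-1/2}\}$,
\[
\norm{\gamma_t^\delta-N^{-1}p_t^\delta}_1\ge2\tr\big(\gamma^\delta_t(1-p_t^\delta)\big)\ge ct^2N^{-1/3}.
\]
\item[(b)] We have $d[\Psi^\eps,p^0,0]\le\widetilde C\eps$, but $\norm{\gamma_t^\eps-N^{-1}p_t^0}_1\ge ct^2$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether the term $\sqrt\tau$ in \eqref{eq:Ma} or the logarithm in \eqref{eq:Mc} is necessary. For semiclassical data one expects the trace norm rate $N^{-1}$, as suggested for pair interactions in \cite{BPS}, and we do not reach it. Unlike \cite{L}, we do not track the dependence of $C$ on time.
\end{remark}

\subsection{Comparison with the literature}

The closest work is \cite{L}, which we have discussed above. For bosons, the Maxwell--Schr\"odinger equations were derived in \cite{LPi}. The classical limit at a fixed number of charges is quantified in \cite{JL}. For fermions with pair interactions in our scaling, trace norm convergence was proved in \cite{BPS,PP}, and with an external magnetic field in \cite{BBMN}. For the Nelson model, \cite{LPe} obtains the trace norm rate $N^{-1/2}$. All of these fermionic results assume semiclassical structure. Without it, the estimates of \cite{LPe} only cover times of order $N^{-1/3}$.

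Our starting point is an idea of Golse and Paul \cite{GP}. They treat factorized states of particles with a smooth pair potential. By testing against observables whose commutators gain a factor $\hbar$, they prove the rate $N^{-1/2}$ in a weak norm, uniformly in $\hbar$ and without structure of the data. We prove a bound of this type for the fluctuations of the current and turn it into a trace norm bound by a second order estimate. The main obstacle is the minimal coupling, because the characteristic flow is not uniformly Lipschitz at high velocity. We handle fast electrons by a large deviation bound and a separate response estimate.

Several further tools are borrowed. Fluctuation dynamics with a cutoff on the number of excitations go back to \cite{RS,LNS}. The counting of excited electrons follows \cite{BPS,PP}. The use of energy conservation to control kinetic and field energy is taken from \cite{L}.

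\section{Proof of the main theorem}\label{sec:proof}

From now on the assumptions of Theorem~\ref{thm:main} hold, all times lie in $[0,T]$, and $N$ is large. Constants $C,c>0$ depend only on $\kappa,T,\widetilde C,R$. We set
\[
\tau_*=\tau+\eps^2,\qquad\varrho^2=N^{-1}(\sigma^2+\tau\log N),
\]
and note that
\begin{equation}\label{eq:sizes}
\tau_*\le C\eps,\qquad\eps^2\le\varrho\le C\eps^{3/2},\qquad\tau_*\log N\le CN\varrho^2 .
\end{equation}
An \emph{elementary operator of frequency $k$} is an operator $E=e^{ikx}(b\cdot P+b_0)$ with $b\in\mathbb C^3$, $b_0\in\mathbb C$ and $|b|+|b_0|\le1$. It is \emph{transverse} if $b\cdot k=0$. By \eqref{eq:kappa} and Proposition~\ref{prop:wp}, the Fourier transform of $A_t$ is integrable against $\jp k^2$, and
\begin{equation}\label{eq:h}
h_t=P^2+\int e^{ikx}\big(b_t(k)\cdot P+b_{0,t}(k)\big)dk,\quad k\cdot b_t(k)=0,\quad\int\jp k^2\big(|b_t|+|b_{0,t}|\big)dk\le C .
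\end{equation}
Let $U(t,s)$ solve $i\eps\partial_tU=h_tU$ with $U(s,s)=1$. It exists and preserves $H^2$ by Kato's theorem. Define $\bp_t=U(t,0)pU(0,t)$, $\bq_t=1-\bp_t$, $\cQ_t=\dG(\bq_t)$ and
\[
\sD_t(O)=N^{-1}\big(\dG(O)-\tr O\bp_t\big),\qquad\sD'_t(O)=N^{-1}\big(\dG(O)-\tr Op_t\big).
\]
We often drop the time index.

Let $\xi_t=e^{i\vartheta_t}W_t^*\Psi_t$. For a suitable real phase $\vartheta_t$, the shift property of $W_t$ and \eqref{eq:MS} give $i\eps\partial_t\xi_t=\mathcal G_t\xi_t$ (compare \cite[Section 5.4.2]{L}), where $\mathcal G_t=\dG(h_t)+\eps H_f+\cV_t$ and
\begin{equation}\label{eq:V}
\cV_t=\sum_j\cU_j+2\tr(\cA\cdot v_tp_t)+\frac N2\int\hK(l)\,\sD'(e^{-ilx})\sD'(e^{ilx})\,dl,\qquad\cU=-2\cA\cdot v_t+\cA^2 .
\end{equation}
The trace is taken over the electron variable. The first two terms of $\cV_t$ add up to
\begin{equation}\label{eq:B}
-2N\eps^2(\sB+\sB^*)+\sum_j\cA(x_j)^2,\qquad\sB^*=\int\sJ_\bk a_\bk^*\,d\bk,\qquad\sJ_\bk=\sD'\big(G_x(\bk)\cdot v_t\big).
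\end{equation}

Let $\Pi=\id(\cN\le N)$. On $\Pi\mathcal H$, the operator $\Pi\mathcal G_t\Pi$ is an infinitesimally bounded perturbation of $\sum_jP_j^2+\eps H_f$. Its coefficients are $C^1$ in time by Proposition~\ref{prop:wp} and \eqref{eq:MS}. Hence it generates a unitary propagator $\widetilde U(t,s)$ that preserves the domain. We put
\[
\tx_t=\widetilde U(t,0)\xi_0,\qquad\sM=\eps^2(\cN+1)^{1/2}.
\]
On $\Pi\mathcal H$ we have $\sM\le\sqrt{2\eps}$.

A constant $R_*\le C$ will be fixed in Section~\ref{sec:MS}. Let $\chi_1,\chi_2$ be smooth real functions of $P$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $|P|\le R_*$ and $\chi_1=0$ for $|P|\ge2R_*$.

The first lemma concerns only the effective dynamics.

\begin{lemma}\label{lem:MS}
For every elementary $E$ of frequency $k$,
\begin{gather*}
\norm{\jp P(p_t-\bp_t)\jp P}_1\le CN\eps^2,\qquad\norm{p_t-\bp_t}_2^2\le C\eps,\\
\norm{P\chi_2\bp_t}_2^2\le CN\tau_*,\qquad\norm{[E,\bp_t]}_2\le C\jp k\sqrt N\sigma .
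\end{gather*}
In particular, $\sD'(E)-\sD(E)$ is a number of size $O(\eps^2)$.
\end{lemma}

The second lemma is the central estimate. It bounds the fluctuations of the field, the density and the current.

\begin{lemma}\label{lem:fluct}
For every elementary $E$ of frequency $k$, we have $\norm{\sM\tx_t}+\jp k^{-1}\norm{\sD_t(E)\tx_t}\le C\varrho$.
\end{lemma}

It allows us to count the excitations and to remove the cutoff.

\begin{lemma}\label{lem:count}
We have $\jp{\cQ_t}_{\tx_t}\le CN\sigma^2\varrho^2\eps^{-2}\le CN\eps$ and $\norm{\xi_t-\tx_t}\le C\varrho\,\eps^{-1/2}\le C\eps$.
\end{lemma}

Expectation values are smaller than fluctuations.

\begin{lemma}\label{lem:mean}
If $O$ is bounded and $O=\id(|P|\le2R_*)\,O\,\id(|P|\le2R_*)$, then $|\jp{\sD_t(O)}_{\tx_t}|\le C\sqrt{\tau_*}\norm O$.
\end{lemma}

The last lemma controls the unbounded quantities along the full dynamics.

\begin{lemma}\label{lem:energy}
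We have $\norm{(P\chi_2)_1\xi_t}^2+\eps^4\jp{\cN+H_f}_{\xi_t}\le C\tau_*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:energy} contains \eqref{eq:Mb}. In \eqref{eq:Ma} we may replace $p_t$ by $\bp_t$, by Lemma~\ref{lem:MS}. Insert $1=\chi_1^2+\chi_2^2$ on both sides of $\gamma_t-N^{-1}\bp_t$. Every term with a factor $\chi_2^2$ is at most $C\sqrt{\tau_*}$, by the Cauchy--Schwarz inequality and Lemmas~\ref{lem:MS} and~\ref{lem:energy}. By duality, the remaining term equals the supremum of $|\jp{\sD(O)}_{\xi_t}|$ over $O=\chi_1^2\jp PB\jp P\chi_1^2$ with $\norm B\le1$. It is at most $C(\sqrt{\tau_*}+\eps)$ by Lemmas~\ref{lem:count} and~\ref{lem:mean}. This proves \eqref{eq:Ma}.

Since $\gamma_t\le N^{-1}$ and $\sigma^2\ge\eps$, we have
\[
\norm{(1-p_t)_1\xi_t}\le N^{-1/2}\norm{\cQ_t^{1/2}\tx_t}+\norm{\xi_t-\tx_t}+N^{-1/2}\norm{p_t-\bp_t}_2\le C\sigma\varrho/\eps,
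\]
which is \eqref{eq:Mc}. Finally, \eqref{eq:Md} follows from
\[
\norm{\min(\cN,N)^{1/2}\xi_t}\le\eps^{-2}\norm{\sM\tx_t}+\sqrt N\norm{\xi_t-\tx_t}\le C\eps^{-2}\varrho .\qedhere
\]
\end{proof}

\section{Properties of the Maxwell--Schr\"odinger flow}\label{sec:MS}

\subsection{Momentum weights}

A weight is specified by a \emph{threshold} $S\ge1$, a \emph{floor} $\eta\in[\eps,1]$ and a \emph{profile} $f:[1,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(r')/f(r)\le\max(r'/r,r/r')$. For $u\in\R^3$ put
\[
r=\max(1,|u|/S),\qquad z=1-1/r,\qquad w_S(u)=(\eta^2+z^3)^{1/2}f(r),\qquad\nu(u)=(\eta+z)f(r).
\]
As operators, these are functions of $P$. We write $\sw_S$ for the weight with $\eta=\eps$ and $f(r)=r$. It equals $\eps$ for $|u|\le S$, it is comparable to $|u|/S$ for $|u|\ge2S$, and $\eps^2r^2\le\sw_S^2\le2\eps^2+3(r-1)^2$.

\begin{lemma}\label{lem:weights}
Let $u'=u+\eps k$, and let primes denote values at $u'$. With absolute constants,
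\begin{gather}
w'\le C\jp k\,w,\label{eq:w1}\\
\min(\jp u,\jp{u'})\,|w'^2-w^2|\le C\eps|k|\,ff'\max(\eta+z,\eta+z')^2 .\label{eq:w2}
\end{gather}
If the threshold depends on time with $\dot S=c_0S$ and $c_0>0$, then
\begin{equation}\label{eq:w3}
\partial_tw^2\le-c_0\nu^2+8c_0w^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|r'-r|\le\eps|k|/S$ and $|z'-z|\le\min(\eps|k|,1)$. Hence
\[
w'/w\le\big(1+\tfrac32\min(\eps|k|,1)/\eta\big)(1+\eps|k|),
\]
which gives \eqref{eq:w1}. For \eqref{eq:w2} we may assume $r\le r'$. Then $z'-z=(r'-r)/(rr')$, $f\le f'r'/r$ and $|f'^2-f^2|\le2ff'(r'-r)/r$. Therefore
\[
|w'^2-w^2|\le(z'^3-z^3)f^2+(\eta^2+z'^3)|f'^2-f^2|\le5(\eta+z')^2ff'\,\frac{r'-r}r ,
\]
and we conclude with $\jp u\le2Sr$. For \eqref{eq:w3} note that $\dot r=-c_0r$ where $r>1$. Using $z^2/r=z^2-z^3$, we get $\partial_tw^2\le-3c_0z^2f^2+5c_0w^2$. It remains to use $\nu^2\le2z^2f^2+2w^2$.
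\end{proof}

If $E$ is transverse, then $|b\cdot u+b_0|\le\min(\jp u,\jp{u'})$. So $\eps^{-1}[E,w^2]=e^{ikx}F(P)$, where $\eps|F(u)|$ is bounded by the right side of \eqref{eq:w2}. Since $\max(\eta+z,\eta+z')^2\le(\eta+z)(\eta+z')(1+|z'-z|/\eta)$, we obtain
\begin{equation}\label{eq:w4}
\eps^{-1}\norm{\nu^{-1}[E,w^2]\nu^{-1}}\le C\min\big(\jp k^2,\jp k/\eta\big).
\end{equation}

We fix a constant $c_0$ that is large enough for the next proof and for the proof of Lemma~\ref{lem:fast}. In both places the requirement does not depend on the weight. Put $c_1=e^{c_0T}$, $R_1=c_1R$ and $R_2=c_1R_1$. Finally, fix $R_*\ge2R_2$ with $R_*^2\ge4\sup_t(\norm{A_t}_\infty^2+\norm K_\infty)$.

\begin{lemma}\label{lem:U}
For every weight and all $s,t\in[0,T]$, we have $\norm{w_{c_1S}U(t,s)w_S^{-1}}\le C$. In particular, $\norm{\jp PU(t,s)\jp P^{-1}}\le C$.
\end{lemma}

\begin{proof}
We may replace $f$ by $\min(f,L)$ and let $L\to\infty$ at the end. Let $t\ge s$ and use the threshold $Se^{c_0(t-s)}$. By \eqref{eq:h} and \eqref{eq:w4}, $\pm i\eps^{-1}[h_t,w^2]\le C\nu^2$. By \eqref{eq:w3}, this gives $\partial_t\norm{wU(t,s)\psi}^2\le8c_0\norm{wU(t,s)\psi}^2$ if $c_0$ is large. Raising the threshold to $c_1S$ costs at most a factor $c_1$. The case $t\le s$ is symmetric. For the last claim take $\eta=S=1$ and $f(r)=r$.
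\end{proof}

\subsection{Propagation of commutators}

For $j\in\{2,\infty\}$ define
\[
\ell^j_S(O)=\sup_{|k|\le1}\norm{[e^{ikx},O]}_j+\norm{[P,O]}_j+\norm{\sw_SO}_j+\norm{O\sw_S}_j .
\]

\begin{lemma}\label{lem:lip}
Let $S\le C$. For every elementary $E$ of frequency $k$,
\[
\norm{[E,O]}_j\le C\jp k\,\ell_S^j(O),\qquad\ell^j_{c_1S}\big(U(s,t)OU(t,s)\big)\le C\ell^j_S(O).
\]
\end{lemma}

\begin{proof}
By telescoping, $\norm{[e^{ikx},O]}_j\le2\jp k\ell^j_S(O)$. Write
\[
[E,O]=e^{ikx}\,b\cdot[P,O]+[e^{ikx},O](b\cdot P+b_0).
\]
Split $b\cdot P+b_0=F_1+F_2$ at $|P|=2S$, so that $|F_1|\le C$ and $|F_2|\le C\sw_S$. By \eqref{eq:w1},
\[
\norm{[e^{ikx},O]F_2}_j\le\norm{OF_2}_j+\norm{Oe^{ikx}F_2}_j\le C\jp k\norm{O\sw_S}_j .
\]
This proves the first bound.

Let $O_s=U(s,t)OU(t,s)$. Lemma~\ref{lem:U} bounds the last two terms of $\ell^j_{c_1S}(O_s)$. It also shows that the first two terms are bounded in $s$ for fixed $\eps$. Let $Y$ be a component of $P$, or $Y=e^{ikx}$ with $|k|\le1$. As forms on $H^2$,
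\[
\partial_s\,U(t,s)[Y,O_s]U(s,t)=i\eps^{-1}U(t,s)\big[[h_s,Y],O_s\big]U(s,t).
\]
By \eqref{eq:h},
\begin{align*}
\eps^{-1}[h,P]&=-\int l\,e^{ilx}\big(b(l)\cdot P+b_0(l)\big)dl,\\
\eps^{-1}[h,e^{ikx}]&=e^{ikx}(2k\cdot P+\eps k^2)+\int e^{i(k+l)x}\,k\cdot b(l)\,dl .
\end{align*}
The first bound therefore gives $\eps^{-1}\norm{[[h_s,Y],O_s]}_j\le C\ell^j_{c_1S}(O_s)$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:MS}}

We have $X_p=N^{-1}\int\hK(l)e^{ilx}pe^{-ilx}dl$. Hence $\norm{\jp PX_{p_s}}_2\le CN^{-1}\norm{\jp Pp_s}_2\le CN^{-1/2}$. It follows that $\norm{\jp P[X_{p_s},p_s]\jp P}_1\le C$ and $\norm{[X_{p_s},p_s]}_2\le CN^{-1/2}$. The first two claims now follow from Lemma~\ref{lem:U} and
\[
p_t-\bp_t=i\eps^{-1}\int_0^tU(t,s)[X_{p_s},p_s]U(s,t)\,ds .
\]
Next, $\norm{\sw_Rp}_2^2\le CN\tau_*\le CN\sigma^2$. Lemmas~\ref{lem:U} and~\ref{lem:lip} give
\begin{equation}\label{eq:pbar}
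\norm{\sw_{R_1}\bp_t}_2^2\le CN\tau_*,\qquad\ell^2_{R_1}(\bp_t)\le C\sqrt N\sigma,
\end{equation}
and the other two claims follow.\qed

\section{Many-body estimates}\label{sec:many}

\subsection{Preliminary estimates}

The operator $\cU=-2\cA\cdot P+2\cA\cdot A_t+\cA^2$ is an integral of transverse elementary operators multiplied by monomials in $a_\bk,a_\bk^*$. Let $L$ be a linear map that sends these elementary operators to operators on the electron space. We write $L(\cU)$ for the result of applying $L$ under the integral.

\begin{lemma}\label{lem:fock}
Let $D\ge0$ act on the electron space. Suppose that $\norm{L(E)\psi}\le\jp k\norm{D\psi}$ for all transverse $E$ of frequency $k$. Then for $\phi,\psi$ in the range of $\Pi$,
\[
|\jp{\phi,L(\cU)\psi}|\le C\min\big(\norm\phi\norm{\sM D\psi},\ \norm{\sM\phi}\norm{D\psi}\big).
\]
\end{lemma}

\begin{proof}
Factor $L(E)=L'(E)D$ with $\norm{L'(E)}\le\jp k$. For operators $F(\bk)$ on the electron space, the Cauchy--Schwarz inequality gives
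\[
\Big\|\int F(\bk)a_\bk\psi\,d\bk\Big\|\le\Big(\int\norm{F(\bk)}^2d\bk\Big)^{1/2}\norm{\cN^{1/2}\psi}.
\]
Creation operators are handled by taking adjoints, and normally ordered quadratic terms by applying the inequality twice. By \eqref{eq:kappa} and $\jp{k+l}\le2\jp k\jp l$, the linear terms of $L(\cU)\psi$ have norm at most $C\norm{\sM D\psi}$. The quadratic terms have norm at most $C\norm{\sM^2D\psi}\le C\norm{\sM D\psi}$. Each term changes $\cN$ by at most two, so $\sM$ can also be moved to $\phi$.
\end{proof}

We also use two standard fermionic bounds. They are \cite[Lemma 3.1]{BPS} after the particle-hole transformation, which turns the number of excitations into $2\cQ$:
\begin{align}
\norm{\dG(\bp B\bq)\psi}&\le C\norm{\bp B\bq}_2\,\norm{\cQ^{1/2}\psi},\label{eq:F1}\\
N\norm{\sD(B)\psi}&\le C\min\big(\norm B_2,\sqrt N\norm B\big)\norm{(\cQ+1)^{1/2}\psi}.\label{eq:F2}
\end{align}
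The operator norm version of \eqref{eq:F2} uses $\cQ\le N$ and $\norm{\bp B}_2\le\sqrt N\norm B$.

\subsection{Fast electrons}

Let $\Lambda=\eps^{-1}(\log N)^{-1/2}$. Let $m_S$ be the weight with floor $\eps$ and profile $\min(r,\Lambda)$. Put $m=m_{R_1}$, $\sw=\sw_{R_1}$ and
\[
Z=\eps^2\,\dG(m^2).
\]
Since $m^2\le2\Lambda^2$, we have $Z\le2N$, and changing the momentum of one electron changes $Z$ by at most $2$.

\begin{lemma}\label{lem:fast}
There is a constant $Z_0\le C$ such that
\begin{align}
\norm{\sw_1\tx_t}&\le C\sqrt{\tau_*}+C\sup_{s\le t}\norm{\sM\tx_s}\le C\sqrt\eps,\label{eq:T1}\\
\norm{\jp{P_1}\id(Z>Z_0)\tx_t}&\le CN^{-3}.\label{eq:T2}
\end{align}
Here $\sw_1=\sw(P_1)$.
\end{lemma}

\begin{proof}
Up to terms that commute with all electron operators, $\mathcal G_t=\sum_j(v_j^2+\cU_j)+N^{-1}\sum_{i<j}K(x_i-x_j)$. We use weights $w$ with threshold $Re^{c_0t}$ and profile $\min(r,L)$, and let $L\to\infty$ at the end. Expectations are taken in $\tx_t$.

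For \eqref{eq:T1} take the floor $\eps$. By \eqref{eq:w4}, the contributions of $v_1^2$ and of the pair potential to $\partial_t\jp{w(P_1)^2}$ are at most $C\norm{\nu(P_1)\tx}^2$. For $\cU_1$ we use $f\le C(1+\nu)$. It shows that the right side of \eqref{eq:w2} is at most $C\eps|k|(\nu+\nu'+\nu\nu')$. Thus
\[
\eps^{-1}[E,w^2]=L_1(E)\nu+\nu L_2(E)+\nu L_3(E)\nu
\]
with linear maps that satisfy $\norm{L_i(E)}\le C\jp k$. By Lemma~\ref{lem:fock}, the contribution of $\cU_1$ is at most $C\norm{\sM\tx}^2+C\norm{\nu(P_1)\tx}^2$. For large $c_0$, \eqref{eq:w3} absorbs the terms with $\nu$, and we get $\partial_t\jp{w(P_1)^2}\le C\jp{w(P_1)^2}+C\norm{\sM\tx}^2$. The initial value is at most $C\tau_*$, which proves \eqref{eq:T1}.

For \eqref{eq:T2} take the floor $\sqrt\eps$ and $n=\lceil6\log N\rceil+1$. Let $\Theta=\prod_{j\le n}w(P_j)^2$, and let $\Theta_j$ be the same product with $w(P_j)$ replaced by $\nu(P_j)$. For $j\le n$, the contributions to $\partial_t\jp\Theta$ of $v_j^2$ and of the pairs $(j,i)$ with $i>n$ are at most $C\jp{\Theta_j}$, by \eqref{eq:w4}. The same holds for $\cU_j$, by the bound $C\jp k/\sqrt\eps$ in \eqref{eq:w4}, Lemma~\ref{lem:fock} and $\sM\le\sqrt{2\eps}$. By \eqref{eq:w1} and \eqref{eq:kappa}, the pairs with $i,j\le n$ contribute at most $Cn^2(N\eps)^{-1}\jp\Theta\le Cn\jp\Theta$. So \eqref{eq:w3} gives $\partial_t\jp\Theta\le Cn\jp\Theta$ for large $c_0$.

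In the initial Slater determinant,
\[
\frac{N!}{(N-n)!}\jp\Theta_{\xi_0}=n!\,\tr\textstyle\bigwedge^n(wpw)\le(\tr w^2p)^n\le(C\eps^{-2})^n .
\]
Let $\bar w$ be the weight with threshold $R_1$, floor $\sqrt\eps$ and profile $r$. Since $m\le\bar w$, we conclude that
\[
\sum_{i_1,\dots,i_n\ \text{distinct}}\big\langle\bar w(P_{i_1})^2m(P_{i_2})^2\cdots m(P_{i_n})^2\big\rangle_{\tx_t}\le(C\eps^{-2})^n .
\]
As a function of the momenta, the sum is at least $\dG(\bar w^2)\,(\eps^{-2}Z-2n\Lambda^2)_+^{n-1}$, and $n\Lambda^2\le C\eps^{-2}$. For large $Z_0$ this yields $\jp{\dG(\bar w^2)\id(Z>Z_0)}\le C\eps^{-2}e^{-(n-1)}\le C\eps^{-2}N^{-6}$. As $\bar w^2\ge c\eps\jp P^2$ and $N\eps=\eps^{-2}$, this is \eqref{eq:T2}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fluct}}\label{sec:fluct}

Let $\mathfrak x(t)=\norm{\sM\tx_t}+\sup_E\jp k^{-1}\norm{\sD_t(E)\tx_t}$. This function is bounded by \eqref{eq:T1}, and it is at least $\eps^2$. In particular, $\norm{\sD'(E)\tx}\le C\jp k\mathfrak x$ and $\norm{\sJ_\bk\tx}\le C|g(k)|\jp k\mathfrak x$.

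\paragraph{The photons.} Since $\Pi$ commutes with $\cN$, formula \eqref{eq:B} gives
\begin{equation}\label{eq:phot}
\partial_t\norm{\sM\tx}^2\le4\eps^2\int\norm{a_\bk\tx}\norm{\sJ_\bk\tx}\,d\bk+C\norm{\sM\tx}^2 .
\end{equation}
Hence
\begin{equation}\label{eq:M}
\norm{\sM\tx_t}\le\eps^2+C\int_0^t\mathfrak x(s)\,ds .
\end{equation}

\paragraph{Duhamel's formula.} Let $O$ be bounded and compactly supported in momentum on both sides. Put $O_s=U(s,t)OU(t,s)$ and $L_s(E)=(N\eps)^{-1}\dG([E,O_s])$. The number $\tr O_s\bp_s$ does not depend on $s$, and $\sD_s(O_s)$ commutes with $\Pi$. Therefore
\begin{equation}\label{eq:duh}
\sD_t(O)\tx_t=\widetilde U(t,0)\sD_0(O_0)\xi_0+i\int_0^t\widetilde U(t,s)\Pi\,\mathsf C_s\tx_s\,ds,
\end{equation}
where $\mathsf C_s=\eps^{-1}[\cV_s,\sD_s(O_s)]$. By \eqref{eq:V},
\begin{equation}\label{eq:C}
\mathsf C_s=L_s(\cU)+\int\hK(l)L_s(e^{ilx})\sD'(e^{-ilx})\,dl+\frac1{2N^2\eps}\int\hK(l)\,\dG\big([e^{-ilx},[e^{ilx},O_s]]\big)dl .
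\end{equation}
The initial term has norm $N^{-1}\norm{(1-p)O_0p}_2=N^{-1}\norm{\bq_tO\bp_t}_2$.

We split an elementary $E$ of frequency $k$ as $E=E^{\rm I}+E^{\rm II}+E^{\rm III}$, where
\[
E^{\rm I}=E\chi_1^2,\qquad E^{\rm II}=E\chi_2^2\,\id(|P|\le4\Lambda R_*),\qquad E^{\rm III}=E\,\id(|P|>4\Lambda R_*).
\]

\paragraph{Slow electrons.} Write $\ell=\ell^\infty_{2R_*}$. By Lemma~\ref{lem:lip}, $\norm{L_s(E')}\le C\jp l\,\ell(O)/\eps$ for every elementary $E'$ of frequency $l$. The last term of \eqref{eq:C} has norm at most $C\ell(O)/(N\eps)$. With Lemma~\ref{lem:fock} and \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:slow}
\norm{\sD_t(O)\tx_t}\le N^{-1}\norm{\bq_tO\bp_t}_2+C\eps^{-1}\ell(O)\int_0^t\mathfrak x(s)\,ds .
\end{equation}
Now $E^{\rm I}=e^{ikx}F(P)$, where $F$ is uniformly bounded, uniformly Lipschitz and supported in $|u|\le2R_*$. So $\ell(E^{\rm I})\le C\eps\jp k$ by \eqref{eq:w1}. Integral kernels in momentum space show that $\norm{[F(P),\bp_t]}_2\le C\norm{[P,\bp_t]}_2$. By \eqref{eq:pbar}, $\norm{\bq_tE^{\rm I}\bp_t}_2\le C\jp k\sqrt N\sigma$. Thus
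\begin{equation}\label{eq:I}
\norm{\sD_t(E^{\rm I})\tx_t}\le C\jp k\Big(\varrho+\int_0^t\mathfrak x(s)\,ds\Big).
\end{equation}

\paragraph{Intermediate electrons.} Let $O=E^{\rm II}$. Here the commutators do not gain a factor $\eps$. We gain it instead from the small number of electrons involved.

Let $\check m_S=m_S/r$, which is the weight with floor $\eps$ and profile $\min(1,\Lambda/r)$, and put $\check m=\check m_{R_1}$. For $R_*\le|u|\le4\Lambda R_*$ we have $\check m_{R_2}\ge c$ and $m_{R_2}\ge c\jp u$. By \eqref{eq:w1}, the operators $\check m_{R_2}^{-1}Om_{R_2}^{-1}$ and $m_{R_2}^{-1}O\check m_{R_2}^{-1}$ therefore have norm at most $C\jp k$. Lemma~\ref{lem:U} gives
\[
\norm{\check m^{-1}O_sm^{-1}}+\norm{m^{-1}O_s\check m^{-1}}\le C\jp k .
\]
For an elementary $E'$ of frequency $l$, \eqref{eq:w1} gives $\norm{m^{-1}E'\check m}+\norm{\check mE'm^{-1}}\le C\jp l$. Consequently,
\[
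\norm{m^{-1}[E',O_s]m^{-1}}\le C\jp k\jp l,\qquad\norm{m^{-1}[e^{-ilx},[e^{ilx},O_s]]m^{-1}}\le C\jp k\jp l^2 .
\]

If $\norm B\le1$, we can expand the square and treat the terms with $i\ne j$ and $i=j$ separately. This gives
\[
\norm{\dG(mBm)\psi}^2\le\jp{\dG(m^2)^2+2\Lambda^2\dG(m^2)}_\psi .
\]
Put $D=(Z^2+2Z)^{1/2}\le Z+1$. Since $(N\eps)^{-1}=\eps^2$ and $\eps\Lambda\le1$, we obtain
\begin{equation}\label{eq:LD}
\norm{L_s(E')\psi}+\norm{L_s(E')^*\psi}\le C\jp k\jp l\norm{D\psi}.
\end{equation}
Likewise, the last term of \eqref{eq:C} applied to $\psi$ has norm at most $C\jp kN^{-1}\norm{D\psi}$.

By \eqref{eq:T2}, we have $\norm{D\tx}\le C$ and $\norm{\sM D\tx}\le C\norm{\sM\tx}+CN^{-2}$. Multiplication by $e^{-ilx_j}$ changes $Z$ by at most $2$, so
\[
\norm{D\,\sD'(e^{-ilx})\tx}\le(Z_0+3)\norm{\sD'(e^{-ilx})\tx}+CN\norm{\id(Z>Z_0)\tx}\le C\jp l\mathfrak x .
\]
With Lemma~\ref{lem:fock}, this shows $\norm{\Pi\mathsf C_s\tx_s}\le C\jp k\mathfrak x(s)$. The initial term in \eqref{eq:duh} is at most $C\jp kN^{-1}\norm{mp}_2\le C\jp k\eps^2$. So \eqref{eq:I} also holds for $E^{\rm II}$.

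\paragraph{Very fast electrons.} We have $\norm{E^{\rm III}\sw^{-1}}\le C$. If $\eps|k|>\Lambda$, then \eqref{eq:pbar} and \eqref{eq:T1} give
\begin{equation}\label{eq:IIIa}
\norm{\sD(E^{\rm III})\tx}\le C\sqrt\eps\le C\jp k\eps^2 .
\end{equation}
Now let $\eps|k|\le\Lambda$. Then the range of $E^{\rm III}$ lies in $\{|P|>\Lambda R_*\}$, where $m\ge c\Lambda$. In particular, $\norm{\sw^{-1}E^{\rm III}\sw^{-1}}\le C/\Lambda$, and so
\begin{equation}\label{eq:IIIb}
N^{-1}|\tr E^{\rm III}\bp_t|\le C\tau_*/\Lambda\le C\varrho,\qquad|\jp{E_1^{\rm III}}_{\tx}|\le C\norm{\sw_1\tx}^2/\Lambda .
\end{equation}
Let $\psi=\id(Z\le Z_0)\tx$. In momentum space, $E_j^{\rm III}\psi$ is supported where $Z\le Z_0+2$ and $|u_j|>\Lambda R_*$. At every point these conditions hold for at most $C(\eps\Lambda)^{-2}=C\log N$ indices $j$. The Cauchy--Schwarz inequality and \eqref{eq:T2} give
\[
N^{-1}\norm{\dG(E^{\rm III})\tx}\le C(N^{-1}\log N)^{1/2}\norm{\sw_1\tx}+CN^{-3}.
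\]
By \eqref{eq:T1}, \eqref{eq:M} and \eqref{eq:sizes}, we see that \eqref{eq:I} holds for $E^{\rm III}$ as well.

Altogether, $\mathfrak x(t)\le C\varrho+C\int_0^t\mathfrak x(s)\,ds$, and Gr\"onwall's lemma finishes the proof.\qed

\medskip
For later use, we note that \eqref{eq:T1} and \eqref{eq:T2} now imply
\begin{equation}\label{eq:tails}
\norm{\sw_1\tx}^2\le C\tau_*,\qquad\norm{D\tx}^2\le C\jp Z_{\tx}+CN^{-4}\le C\tau_*/\eps .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:count}}

\paragraph{The number of excitations.} Let $L(E)=\dG(\bp E\bq)$. Then $[\dG(E),\cQ]=L(E)-L(E^*)^*$. By \eqref{eq:F1} and Lemma~\ref{lem:MS},
\[
\norm{L(E)\psi}\le C\jp k\sqrt N\sigma\norm{\cQ^{1/2}\psi}.
\]
Write $Q=\jp{\cQ_t}_{\tx_t}$, so that $\dot Q=i\eps^{-1}\jp{[\cV,\cQ]}_{\tx}$. By Lemmas~\ref{lem:fock} and~\ref{lem:fluct}, the operators $\cU_j$ contribute at most $2\eps^{-1}|\jp{L(\cU)}_{\tx}|\le C\eps^{-1}\sqrt N\sigma\varrho\sqrt Q$.

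The last term of \eqref{eq:V} contributes at most
\[
\eps^{-1}\int\hK(l)\,\big|\big\langle\sD'(e^{-ilx})\big(L(e^{ilx})-L(e^{-ilx})^*\big)\big\rangle_{\tx}\big|\,dl .
\]
After moving $L(e^{-ilx})^*$ to the left, we obtain the same bound as before, plus a commutator. With $\Gamma=N\gamma_{\tx}$, the expectation of this commutator is $N^{-1}\tr\big(\bq e^{ilx}\bp\,[\Gamma,e^{-ilx}]\big)$. Since $0\le\Gamma\le1$, we have $\norm{\Gamma-\bp}_2^2\le2Q$. So the expectation is at most $CN^{-1}\jp l^2\sqrt N\sigma(\sqrt N\sigma+\sqrt Q)$. Hence
\[
\dot Q\le C\eps^{-1}\big(\sqrt N\sigma\varrho\sqrt Q+\sigma^2\big),\qquad Q(0)=0 .
\]
As $N\varrho^2\ge\eps$, we get $Q\le CN\sigma^2\varrho^2\eps^{-2}$.

\paragraph{Removing the cutoff.} Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and equal to $0$ on $[\frac12,\infty)$. Put $\Phi_t=\zeta(\cN/N)\tx_t$. Then
\begin{equation}\label{eq:Phi}
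i\partial_t\Phi_t=\eps^{-1}\mathcal G_t\Phi_t+\mathcal R_t,\qquad\mathcal R_t=\eps^{-1}[\zeta(\cN/N),\cV_t]\tx_t .
\end{equation}
The commutator gains a factor $C/N$. By \eqref{eq:B},
\[
\norm{\mathcal R}\le C\eps\big(\norm{\sB\tx}+\norm{\sB^*\tx}\big)+C\eps^{-1}\norm{\sM^2\tx}.
\]
The last term is at most $C\varrho\,\eps^{-1/2}$. Next, $\norm{\sB^*\tx}^2\le\int\norm{(\cN+1)^{1/2}\sJ_\bk\tx}^2d\bk\le CN\varrho^2$. The canonical commutation relations give
\[
\norm{\sB\tx}^2\le\norm{\sB^*\tx}^2+\Big|\iint\jp{a_{\mathbf l}\tx,[\sJ_\bk^*,\sJ_{\mathbf l}]a_\bk\tx}\,d\bk\,d\mathbf l\Big| .
\]
Here $[\sJ_\bk^*,\sJ_{\mathbf l}]=N^{-2}\dG(Y)$ with $Y=[\overline{G_x(\bk)}\cdot v,G_x(\mathbf l)\cdot v]$, and $\norm{Y\jp P^{-1}}\le C\eps|g(k)g(l)|\jp k\jp l$. So the double integral is at most
\[
C\eps N^{-1}\norm{\cN^{1/2}\tx}\,\norm{\jp{P_1}\cN^{1/2}\tx}\le C\eps\le CN\varrho^2 .
\]
Thus $\norm{\mathcal R_t}\le C\varrho\,\eps^{-1/2}$. We also have $\norm{\tx-\Phi}\le2N^{-1/2}\norm{\cN^{1/2}\tx}\le C\varrho\,\eps^{-1/2}$. The vector $e^{-i\vartheta_t}W_t\Phi_t$ lies in the domain of $H$ and equals $\Psi$ at $t=0$. Duhamel's formula gives $\norm{\xi_t-\Phi_t}\le\int_0^t\norm{\mathcal R_s}ds$, which completes the proof.\qed

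\subsection{Proof of Lemma~\ref{lem:mean}}

Let $\mu[\psi](\bk)=\eps^2\jp{a_\bk}_\psi$ and
\[
\mathfrak y(t)=\norm{\mu[\tx_t]}_{\mathfrak h}+\sup_E\jp k^{-1}|\jp{\sD_t(E)}_{\tx_t}| .
\]
By \eqref{eq:F2} and Lemma~\ref{lem:count}, the operator $D_0=((\cQ+1)/N)^{1/2}$ satisfies
\begin{equation}\label{eq:D0}
\norm{\sD(B)\psi}\le C\norm B\norm{D_0\psi},\qquad\varrho\norm{D_0\tx}\le C\eps^2 .
\end{equation}

\paragraph{The photons.} Replacing $\tx$ by $\Phi$ changes $\mathfrak y$ by at most $C\varrho\norm{\tx-\Phi}\le C\eps^2$. By \eqref{eq:Phi} and \eqref{eq:B},
\[
i\partial_t\mu[\Phi](\bk)=|k|\mu[\Phi](\bk)-2\jp{\sJ_\bk}_\Phi+2\jp{G_{x_1}(\bk)\cdot\cA(x_1)}_\Phi+\mathfrak r(\bk),
\]
where $\norm{\mathfrak r}_{\mathfrak h}\le C\varrho\norm{\mathcal R}\le C\eps^2$. We have $|\jp{\sJ_\bk}_\Phi|\le C|g(k)|\jp k(\mathfrak y+\eps^2)$. In the next term, write $N^{-1}\dG(\cdot)=N^{-1}\tr(\cdot\,\bp)+\sD(\cdot)$. The first part is at most $C|g(k)|\norm{\mu[\Phi]}$. The second is at most $C|g(k)|\eps^2$, by \eqref{eq:D0} and the argument of Lemma~\ref{lem:fock}. Hence $\norm{\mu[\tx_t]}\le C\eps^2+C\int_0^t\mathfrak y(s)\,ds$.

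\paragraph{The electrons.} For $O$ as in \eqref{eq:duh}, we have $\jp{\sD_t(O)}_{\tx_t}=i\int_0^t\jp{\mathsf C_s}_{\tx_s}ds$. In \eqref{eq:C} we split
\[
L_s(E')=(N\eps)^{-1}\tr\big([E',O_s]\bp_s\big)+\eps^{-1}\sD\big([E',O_s]\big).
\]
The first part is a number of size at most $C\jp l\ell(O)/\eps$. It multiplies expectations of $\eps^2a_\bk$, of $\eps^2a^*_\bk$, of $\sD'(e^{-ilx})$ and of terms quadratic in the field. So it contributes at most $C\eps^{-1}\ell(O)(\mathfrak y+\eps^2+\varrho^2)$. The second part contributes at most $C\eps^{-1}\ell(O)\varrho\norm{D_0\tx}$, by \eqref{eq:D0} and Lemmas~\ref{lem:fock} and~\ref{lem:fluct}. The last term of \eqref{eq:C} is at most $C\ell(O)/(N\eps)$. Therefore
\begin{equation}\label{eq:bias}
|\jp{\sD_t(O)}_{\tx_t}|\le C\eps^{-1}\ell(O)\Big(\eps^2+\int_0^t\mathfrak y(s)\,ds\Big).
\end{equation}
We use this for $O=E^{\rm I}$. For $O=E^{\rm II}$, we use \eqref{eq:LD}, \eqref{eq:tails} and the second bound of Lemma~\ref{lem:fock}, which give
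\[
|\jp{\mathsf C_s}_{\tx_s}|\le C\jp k\varrho\norm{D\tx_s}\le C\jp k\eps\sqrt{\tau_*}.
\]
By \eqref{eq:IIIa}, \eqref{eq:IIIb} and \eqref{eq:tails}, we also have $|\jp{\sD(E^{\rm III})}_{\tx}|\le C\jp k(\eps^2+\tau_*/\Lambda)\le C\jp k\eps\sqrt{\tau_*}$.

Gr\"onwall's lemma and \eqref{eq:bias} now yield
\begin{equation}\label{eq:y}
\mathfrak y(t)\le C\eps\sqrt{\tau_*},\qquad|\jp{\sD_t(O)}_{\tx_t}|\le C\sqrt{\tau_*}\,\ell(O).
\end{equation}
An operator $O$ as in Lemma~\ref{lem:mean} satisfies $\ell(O)\le C\norm O$. This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:energy}}

Let $n=\eps^4\jp\cN_{\xi_t}$ and $e=\norm{(P\chi_2)_1\xi_t}$. Recall that $\norm{\xi-\tx}\le C\eps$. Split $E=E\chi_1^2+E\chi_2^2$ and use \eqref{eq:I} and Lemma~\ref{lem:MS}. This gives $\norm{\sD'(E)\xi}\le C\jp k(\sqrt{\tau_*}+e)$, and hence
\begin{equation}\label{eq:Jxi}
\norm{\sJ_\bk\xi}\le C|g(k)|\jp k\big(\sqrt{\tau_*}+e\big).
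\end{equation}
The integrated form of \eqref{eq:phot} also holds for $\xi_t$. Indeed, $\xi_t$ stays in the form domain of $\cN$ by \cite[Lemma 3.2]{L}, and the differentiation is justified in \cite[Section 5.4.2]{L} without using \eqref{eq:S}. Thus
\begin{equation}\label{eq:n}
n(t)\le C\int_0^t\big(n+e^2+\tau_*\big)\,ds .
\end{equation}
Comparing $\xi$ with $\tx$ and using \eqref{eq:y}, we also get
\begin{equation}\label{eq:muxi}
\norm{\mu[\xi]}\le\norm{\mu[\tx]}+C\eps(\sqrt n+\varrho)\le C(\tau_*+n).
\end{equation}

At time zero, $\jp H_\Psi-\mathcal E[p,\alpha]=O(1)$, and both energies are conserved. The exchange energy is $O(1)$ as well. Expanding $N^{-1}\jp H_{\Psi_t}$ around $(p_t,\alpha_t)$, we obtain
\begin{multline*}
\eps^4\jp{H_f}_\xi+\jp{\sD'(h)}_\xi+\norm{\cA(x_1)\xi}^2+\frac12\int\hK(l)\norm{\sD'(e^{ilx})\xi}^2dl\\
=2\jp{\cA(x_1)\cdot v_1}_\xi-2\operatorname{Re}\jp{|k|\alpha_t,\mu[\xi]}+O(N^{-1}).
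\end{multline*}
We drop the last two terms on the left, which are nonnegative. On the right,
\[
\jp{\cA(x_1)\cdot v_1}_\xi=\eps^2\jp{\sB+\sB^*}_\xi+N^{-1}\tr\big(\jp\cA_\xi\cdot v_tp_t\big).
\]
By \eqref{eq:Jxi} and \eqref{eq:muxi}, the right side is therefore at most $C(\tau_*+n)+C\sqrt n\,e$.

It remains to bound $\jp{\sD'(h)}_\xi$ from below. By Lemma~\ref{lem:MS} we may replace $\sD'$ by $\sD$, at the cost $C\eps^2$. The IMS formula and \eqref{eq:h} give
\[
h-\chi_1h\chi_1-\chi_2h\chi_2=\frac12\int e^{ikx}\big(b(k)\cdot P+b_0(k)\big)\sum_{i=1,2}\big(\chi_i(P+\eps k)-\chi_i(P)\big)^2dk .
\]
The sum vanishes unless $|P|\le2R_*$ or $|P+\eps k|\le2R_*$. By transversality, this operator has norm at most $C\eps^2$. By the choice of $R_*$ we have $\chi_2h\chi_2\ge\frac14P^2\chi_2^2$, and Lemma~\ref{lem:MS} gives $\tr(\chi_2h\chi_2\bp)\le CN\tau_*$. Finally, $O=\chi_1h\chi_1$ satisfies $\norm O\le C$ and $\ell(O)\le C\eps$. So \eqref{eq:slow} gives $\norm{\sD(O)\tx}\le CN^{-1/2}$, and with \eqref{eq:y},
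\[
|\jp{\sD(O)}_\xi|\le|\jp{\sD(O)}_{\tx}|+C\eps N^{-1/2}+C\eps^2\le C\tau_* .
\]
Hence $\jp{\sD'(h)}_\xi\ge\frac14e^2-C\tau_*$, and we arrive at $\eps^4\jp{H_f}_\xi+e^2\le C(\tau_*+n)$. Inserting this in \eqref{eq:n} and applying Gr\"onwall's lemma gives $n\le C\tau_*$. The lemma follows.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The many-body evolution preserves overlaps. We construct two Slater determinants with a large overlap whose effective evolutions separate. They cannot both be approximated too well.

\paragraph{The initial data.} Choose a real $\phi\in C_c^\infty(\R^3)$ with $\sum_{n\in\mathbb Z^3}\phi(x+n)^2=1$. Choose $N$ points $j\in\mathbb Z^3$ with $|j|\le\sqrt3/\eps$. The functions $u_j=\phi\,e^{2\pi ij\cdot x}$ are orthonormal. Let $u_j'=u_j(\cdot-a)$, where $a$ is so large that $\phi$ and $\phi(\cdot-a)$ have disjoint supports. Let $p^\delta$ be the projection onto the span of
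\[
\varphi_j^\delta=\cos(\pi/4+\delta)\,u_j+\sin(\pi/4+\delta)\,u_j' .
\]
Since $\norm{(P-2\pi\eps j)\varphi_j^\delta}=\eps\norm{\nabla\phi}$, we have $\tau\le\eps^2\norm{\nabla\phi}^2$ for $R=2\pi\sqrt3$. Parseval's identity on the torus gives $\norm{Pp^\delta}\le C$. All estimates above therefore apply, with $T=1$ and $\varrho\le CN^{-1/2}$.

Put $\varsigma=\phi(\cdot-a)^2-\phi^2$ and $V=K*\varsigma$. Then $\rho_{p^\delta}-\rho_{p^0}=\frac12\sin(2\delta)\varsigma$. The orthonormal vectors $\varphi_j^\perp=(u_j'-u_j)/\sqrt2$ lie in the kernel of $p^0$. Hence
\begin{equation}\label{eq:Vp}
\norm{[V,p^0]}_2\ge N^{-1/2}\Big|\sum_j\jp{\varphi_j^\perp,V\varphi_j^0}\Big|=\frac{\sqrt N}2\int V\varsigma\ge c\sqrt N .
\end{equation}
Here $\int V\varsigma>0$, because $\hK\ge0$ is not identically zero and the Fourier transform of $\varsigma$ is a nonzero analytic function.

\paragraph{The difference of the mean fields.} If $|\delta-\delta'|\le N^{-1/2}$, then
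\[
\jp{\Psi_t^{\delta'},\Psi_t^\delta}=\cos^N(\delta-\delta')\ge\tfrac12 .
\]
By Lemma~\ref{lem:count}, the overlap of $W_t^{\delta'}\tx_t^{\delta'}$ and $W_t^\delta\tx_t^\delta$ has modulus at least $\frac14$. We take the matrix element of the number $\sD^\delta(E)-\sD^{\delta'}(E)$ between these two vectors and obtain
\[
N^{-1}\big|\tr E(\bp_t^\delta-\bp_t^{\delta'})\big|\le4\norm{\sD^\delta(E)\tx^\delta}+4\norm{\sD^{\delta'}(E^*)\tx^{\delta'}} .
\]
Now let $N^{-1/2}\le\delta\le\eps$. We apply Lemma~\ref{lem:fluct} and add at most $2\delta\sqrt N$ such steps. This gives
\begin{equation}\label{eq:weak}
N^{-1}\big|\tr E(\bp_t^\delta-\bp_t^0)\big|\le C\delta\jp k\big(1+\eps|b\cdot k|\big).
\end{equation}
The field equation in \eqref{eq:MS}, Lemma~\ref{lem:MS} and Gr\"onwall's lemma then yield $\norm{\alpha_s^\delta-\alpha_s^0}_{\mathfrak h}\le C\delta s$. In particular, $\norm{A_s^\delta-A_s^0}_\infty\le C\delta s$.

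Let $n_s(k)=N^{-1}\tr e^{ikx}(\bp_s^\delta-\bp_s^0)$. The continuity equation reads
\[
\partial_s\tr(e^{ikx}\bp_s)=i\tr\big(e^{ikx}(2k\cdot v_s+\eps k^2)\bp_s\big).
\]
With \eqref{eq:weak}, we get $|n_s|\le C\delta\jp k$ and $|\partial_sn_s|\le C\delta\jp k^3$. So $|n_s-n_0|\le C\delta\sqrt s\,\jp k^2$. By \eqref{eq:kappa} and Lemma~\ref{lem:MS},
\[
\big\|\big(h_s^\delta-h_s^0-\tfrac12\sin(2\delta)V\big)\jp P^{-1}\big\|\le C\delta\sqrt s+C\eps^2\le C\delta\sqrt{s+\eps}.
\]
Moreover, $\norm{\eps^{-1}[h^0_s,V]\jp P^{-1}}\le C$, so Lemma~\ref{lem:U} gives $\norm{(U^0(0,s)VU^0(s,0)-V)\jp P^{-1}}\le Cs$. The operator $\Delta_s=U^0(0,s)(h_s^\delta-h_s^0)U^0(s,0)$ therefore satisfies
\begin{equation}\label{eq:Delta}
\big\|\big(\Delta_s-\tfrac12\sin(2\delta)V\big)\jp P^{-1}\big\|\le C\delta\sqrt{s+\eps}.
\end{equation}

\paragraph{The difference of the projections.} Let $\Sigma_s=U^0(0,s)\bp_s^\delta U^0(s,0)$. Then $i\eps\partial_s\Sigma_s=[\Delta_s,\Sigma_s]$, $\norm{\jp P\Sigma_s}_2\le C\sqrt N$ and $\norm{\Sigma_0-p^0}_2\le\sqrt{2N}\,\delta$. Since $\delta\le\eps$, it follows that $\norm{\Sigma_s-p^0}_2\le C\sqrt N(s+\eps)$. Inserting this and \eqref{eq:Delta} in the equation, we get
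\[
\big\|i\eps\partial_s\Sigma_s-\tfrac12\sin(2\delta)[V,p^0]\big\|_2\le C\delta\sqrt N\sqrt{s+\eps}.
\]
We integrate and use \eqref{eq:Vp}. For $0<t\le t_0$ with $t_0$ small, and for $N$ large depending on $t$,
\begin{equation}\label{eq:sep}
\norm{\bp_t^\delta-\bp_t^0}_2=\norm{\Sigma_t-p^0}_2\ge\frac{\delta\sqrt N}\eps\big(ct-Ct\sqrt{t+\eps}-C\eps\big)\ge\frac{ct}2\,\frac{\delta\sqrt N}\eps .
\end{equation}

\paragraph{Part (a).} Let $\delta=N^{-1/2}$ and $B=\bp_t^\delta-\bp_t^0$. Then $N\sD^0(B)-N\sD^\delta(B)=\norm B_2^2$. Take the matrix element of this identity between $\Psi_t^0$ and $\Psi_t^\delta$. By \eqref{eq:F2},
\[
\tfrac12\norm B_2^2\le C\norm B_2\sum_{\delta'\in\{0,\delta\}}\jp{\cQ_t^{\delta'}+1}_{\Psi_t^{\delta'}}^{1/2}.
\]
By \eqref{eq:sep}, one of the two expectations of $\cQ_t^{\delta'}$ is at least $ct^2\eps^{-2}$ for large $N$. This means $\tr(\gamma_t^{\delta'}\bq_t^{\delta'})\ge ct^2\eps$. Replacing $\bp_t^{\delta'}$ by $p_t^{\delta'}$ costs $C\eps^2$ by Lemma~\ref{lem:MS}, and (a) follows.

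\paragraph{Part (b).} Let $\delta=\eps$. We have $\norm{p^\eps-p^0}_1\le2N\eps$. The two kinetic energies are equal, and the two potential energies differ by $O(N\eps)$. Hence $d[\Psi^\eps,p^0,0]\le C\eps$. The difference of two projections has norm at most one, so \eqref{eq:sep} gives
\[
\norm{\bp_t^\eps-\bp_t^0}_1\ge\norm{\bp_t^\eps-\bp_t^0}_2^2\ge ct^2N .
\]
By Theorem~\ref{thm:main}, $\norm{\gamma_t^\eps-N^{-1}p_t^\eps}_1\le C\eps$. Together with Lemma~\ref{lem:MS}, this proves (b).\qed

\begin{thebibliography}{99}
\bibitem{BBMN} N.~Benedikter, C.~Boccato, D.~Monaco and N.~N.~Nguyen, Derivation of Hartree--Fock dynamics and semiclassical commutator estimates for fermions in a magnetic field, arXiv:2503.16001.
\bibitem{BPS} N.~Benedikter, M.~Porta and B.~Schlein, Mean-field evolution of fermionic systems, \emph{Comm. Math. Phys.} 331 (2014), 1087--1131.
\bibitem{GP} F.~Golse and T.~Paul, Empirical measures and quantum mechanics: applications to the mean-field limit, \emph{Comm. Math. Phys.} 369 (2019), 1021--1053.
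\bibitem{Hi} F.~Hiroshima, Self-adjointness of the Pauli--Fierz Hamiltonian for arbitrary values of coupling constants, \emph{Ann. Henri Poincar\'e} 3 (2002), 171--201.
\bibitem{JL} L.~Jougla and N.~Leopold, Classical limit of the Pauli--Fierz dynamics, arXiv:2605.00228.
\bibitem{L} N.~Leopold, Derivation of the Maxwell--Schr\"odinger and Vlasov--Maxwell equations from non-relativistic QED, arXiv:2411.07085.
\bibitem{LPe} N.~Leopold and S.~Petrat, Mean-field dynamics for the Nelson model with fermions, \emph{Ann. Henri Poincar\'e} 20 (2019), 3471--3508.
\bibitem{LPi} N.~Leopold and P.~Pickl, Derivation of the Maxwell--Schr\"odinger equations from the Pauli--Fierz Hamiltonian, \emph{SIAM J. Math. Anal.} 52 (2020), 4900--4936.
\bibitem{LS} N.~Leopold and C.~Saffirio, Derivation of the Vlasov--Maxwell system from the Maxwell--Schr\"odinger equations with extended charges, \emph{Forum Math. Sigma} 14 (2026), e17.
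\bibitem{LNS} M.~Lewin, P.~T.~Nam and B.~Schlein, Fluctuations around Hartree states in the mean-field regime, \emph{Amer. J. Math.} 137 (2015), 1613--1650.
\bibitem{Ma} O.~Matte, Pauli--Fierz type operators with singular electromagnetic potentials on general domains, \emph{Math. Phys. Anal. Geom.} 20 (2017).
\bibitem{PP} S.~Petrat and P.~Pickl, A new method and a new scaling for deriving fermionic mean-field dynamics, \emph{Math. Phys. Anal. Geom.} 19 (2016).
\bibitem{RS} I.~Rodnianski and B.~Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Comm. Math. Phys.} 291 (2009), 31--61.
\end{thebibliography}

\end{document}
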